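\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{The Isomorphism Problem for Groups of Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper settles the isomorphism problem for groups of path signatures, and with it a question of Hambly and Lyons on how the reduced path group depends on the dimension. For $d,d'\geqslant2$, the signatures of weakly geometric $p$-rough paths in $\R^d$ and of weakly geometric $p'$-rough paths in $\R^{d'}$ form isomorphic abstract groups if and only if $p=p'=1$ or $(p,d)=(p',d')$. The proof rests on a general continuity theorem for abstract homomorphisms, which we obtain by counting passages of a path. The same theorem shows that the group of rectifiable loops determines a manifold of dimension at least two up to a locally bi-Lipschitz homeomorphism, and that these signature groups are not Polish in any topology.
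\end{abstract}

\section{Introduction}

Paths can be multiplied by concatenation, and they form a group once retracing is cancelled. K.T. Chen \cite{Chen} showed that for piecewise regular paths this group is faithfully represented by the series of iterated integrals, now called the signature. B. Hambly and T. Lyons \cite{HL} extended his theorem to all paths of bounded variation in $\R^d$. They called the resulting group the \textit{reduced path group} and described it as a continuous analogue of the free group on $d$ letters. A free group determines its rank. Hambly and Lyons asked (\cite{HL}, Section 1.5) to what extent the intrinsic structure of their group changes as $d\geqslant2$ varies.

The question has a second parameter in the rough path theory of T. Lyons \cite{Lyons}. For each $p\geqslant1$, the signatures of weakly geometric $p$-rough paths form a group $\Sg_p(\R^d)$, and $\Sg_1(\R^d)$ is the reduced path group. H. Boedihardjo, X. Geng, T. Lyons and D. Yang \cite{BGLY} proved that each element of $\Sg_p(\R^d)$ comes from a unique reduced path.

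These groups have mostly been studied with a metric or topology fixed in advance. V. Berestovskii and C. Plaut \cite{BP} showed that the reduced rectifiable paths in a complete Riemannian manifold of dimension at least two always form the same real tree. E. Le Donne and R. Z\"ust \cite{LZ} for $p=1$, and recently F. Medwed, S. Paycha and A. Schmeding \cite{MPS} for general $p$, described the signature group as a limit of Carnot groups and showed that its tree metric does not make it a topological group. T. Cass and W. Turner \cite{CT} proved that the coordinatewise topology of $\Sg_1(\R^d)$ is neither Polish nor locally compact. That topology does reveal $d$, since the quotient by the closure of the commutator subgroup is $\R^d$, but it is inherited from the tensor algebra. We read the question of Hambly and Lyons as one about the group law alone. To our knowledge, no two of the groups $\Sg_p(\R^d)$ with $d\geqslant2$ were known to be isomorphic, or known not to be.

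Our counting argument bears some resemblance to the scheme of Y. Le Jan and Z. Qian \cite{LQ}, in the pathwise form given by H. Boedihardjo and X. Geng \cite{BG}. Its key idea is that a signature carries discrete information: it determines how many times, and in what order, the path passes through prescribed cubes. In \cite{BG} this record is used to tell paths apart. We use a count of passages through a fixed arc as an obstruction to extracting roots. If a signature is a very high power, then a given closed pattern occurs in its periodic part either very often or not at all. Being a power is preserved by every homomorphism, so this links the group law to the geometry of paths.

The purpose of this paper is to turn that link into a complete classification. The groups $\Sg_1(\R^d)$, $d\geqslant2$, are all isomorphic, whereas for $p>1$ the group $\Sg_p(\R^d)$ determines both $p$ and $d$. In the bounded variation case the dimension survives in the subgroup of loops. More generally, the abstract group of loops in a manifold determines the manifold together with its Lipschitz structure.

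Several tools come from group theory. The nested equations of Section 5.1 go back to G. Higman \cite{Higman} and R. Dudley \cite{Dudley}. Our signed counts are the counting quasimorphisms of R. Brooks \cite{Brooks}, in the non-overlapping form of \cite{EF}. The closest precedent for our theorem on loops is the result of K. Eda \cite{Eda} that an everywhere wild one-dimensional Peano continuum is determined by its fundamental group. O. Bogopolski and S. Corson \cite{BC} proved continuity theorems for acylindrically hyperbolic targets, which are close in spirit to our Theorem \ref{topology}. The particular difficulties here are that signature groups contain many copies of the divisible group $\R$, and that $p$-variation is not additive for $p>1$.

\section{Preliminaries on Signatures and Reduced Paths}

Fix $p\geqslant1$ and $d\geqslant2$. Let $G$ be the free nilpotent group of step $\lfloor p\rfloor$ over $\R^d$, with its Carnot-Carath\'eodory metric. A \textit{weakly geometric $p$-rough path} is a continuous path $X:[0,T]\rightarrow G$ of finite $p$-variation. For $p=1$ it is a continuous path of bounded variation in $\R^d$.

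By Lyons' extension theorem (\cite{FV}, Section 9.1), the increments of $X$ have a unique lift of finite $p$-variation to the free nilpotent group of each higher step. On every subinterval the $p$-variation of the lift is at most a constant times that of $X$, the constant depending only on $p$, $d$ and the step. Together the lifts define tensor series $S(X)_{s,t}$, and $S(X)=S(X)_{0,T}$ is the \textit{signature}.

Signatures form a group $\Sg=\Sg_p(\R^d)$. We write $\pi:\Sg\rightarrow G$ for truncation and $\pi_1:\Sg\rightarrow\R^d$ for the first level. Elements of the normal subgroup $\Lambda=\ker\pi$ are called \textit{loops}. A path is \textit{reduced} if it is constant or $t\mapsto S(X)_{0,t}$ is injective. We use the uniqueness theorem in the following form (\cite{HL} for $p=1$, and \cite{BGLY}, Lemma 4.6 and its proof).

\begin{thm}\label{unique}
Every $g\in\Sg$ is the signature of a reduced path, unique up to reparametrization and the choice of starting point. It is obtained from any path $X$ with signature $g$ by erasing closed subpaths of $t\mapsto S(X)_{0,t}$. In particular, its $p$-variation is at most that of $X$.
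\end{thm}

Let $\|g\|$ be the $p$-variation of the reduced path of $g$, and put $\rho(x,y)=\|x^{-1}y\|$. The \textit{arc} $[x,y]$ is the ordered set of points $xS(X)_{0,t}$, where $X$ is the reduced path of $x^{-1}y$. A set is \textit{convex} if it contains the arc between any two of its points.

We call a product $g=g_1\cdots g_n$ \textit{reduced}, and write $g=g_1*\cdots*g_n$, if its partial products lie in order on $[1,g]$. Each $g_i$ is then a \textit{factor} of $g$, with $g_1$ a \textit{prefix} and $g_n$ a \textit{suffix}. The elementary properties of $p$-variation give
\begin{equation}\label{norm}
\|g^{-1}\|=\|g\|,\qquad\|gh\|\leqslant\|g\|+\|h\|,\qquad\sum_i\|g_i\|^p\leqslant\|g_1*\cdots*g_n\|^p.
\end{equation}
Thus $\rho$ is a left invariant metric, and a proper factor of $g$ has strictly smaller norm than $g$. Arcs are $\rho$-continuous, because the $p$-variation of a continuous path over $[s,t]$ tends to zero uniformly with $t-s$. Two sets are \textit{within} $r$ of each other if they contain points at $\rho$-distance at most $r$.

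\begin{lem}\label{balls}
The balls $K_R=\{g:\|g\|\leqslant R\}$ are compact in the coordinatewise topology, which is a Hausdorff group topology. The metric $\rho$ is complete.
\end{lem}
\begin{proof}
Each level of a product or an inverse is a polynomial in finitely many levels, so the group operations are continuous. Given a sequence in $K_R$, parametrize the reduced paths on $[0,1]$ so that they are $1/p$-H\"older with constant $R$. Their lifts to each step are equicontinuous, so along a subsequence all lifts converge uniformly. By uniqueness of the extension, the limits are the lifts of one path, whose $p$-variation is at most $R$. This proves compactness.

A $\rho$-Cauchy sequence $x_n$ therefore has a coordinatewise limit point $x\in\Sg$. Since $K_\varepsilon$ is closed, $x_n^{-1}x\in K_\varepsilon$ for all large $n$.
\end{proof}

The rest of this section is familiar for isometries of real trees (see \cite{CM}). We include the proofs because $\rho$ is not a length metric when $p>1$.

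\begin{lem}\label{tree}
(1) Any two elements have a longest common prefix. The product $gh$ is reduced if and only if the longest common prefix of $g^{-1}$ and $h$ is $1$.

(2) If all $g_i\neq1$ and all products $g_ig_{i+1}$ are reduced, then $g_1\cdots g_n$ is reduced.

(3) For all $g,h$ there are $a,b,c$ with $g=a*c$, $h=c^{-1}*b$ and $gh=a*b$. Hence $[x,z]\subset[x,y]\cup[y,z]$ for all $x,y,z$.

(4) A $\rho$-homeomorphism between convex subsets of two signature groups maps arcs onto arcs.
\end{lem}
\begin{proof}
The set $[1,g]\cap[1,h]$ is compact, and by Theorem \ref{unique} it contains $[1,x]$ whenever it contains $x$. The concatenation of $[1,g]$ and $[g,gh]$ is injective exactly when $[1,g^{-1}]\cap[1,h]=\{1\}$. This proves (1). The criterion in (1) involves only arbitrarily short prefixes, so (2) follows by induction. For (3), take $c^{-1}$ to be the longest common prefix of $g^{-1}$ and $h$.

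For (4), fix $z$. By (3), the condition $z\notin[v,v']$ is an equivalence relation on $\Sg\setminus\{z\}$. Its classes are open, since $z\in[v,v']$ implies $\rho(v,v')\geqslant\rho(v,z)$. Hence a connected set containing $x$ and $y$ contains $[x,y]$. Apply this to the images of arcs under the homeomorphism and under its inverse.
\end{proof}

We say that $c\neq1$ is \textit{cyclically reduced} if the product $cc$ is reduced.

\begin{lem}\label{core}
Let $g\neq1$, and let $u$ be the longest common prefix of $g$ and $g^{-1}$. Then $g=u*c*u^{-1}$ with $c$ cyclically reduced, and $g^k=u*c*\cdots*c*u^{-1}$ for $k\geqslant1$.
\end{lem}
\begin{proof}
The continuous map $x\mapsto gx$ sends $[1,u]\subset[1,g^{-1}]$ into $[1,g]$. It has no fixed point and it moves $1$ forward. By the intermediate value theorem, $gu$ lies strictly after $u$ on $[1,g]$. This gives the decomposition, with $c=u^{-1}gu\neq1$. By maximality of $u$, the elements $c$ and $c^{-1}$ have no nontrivial common prefix. Now use Lemma \ref{tree} (1) and (2).
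\end{proof}

We call $c=c(g)$ the \textit{core} of $g$, and set $c(1)=1$. By (\ref{norm}),
\begin{equation}\label{powers}
\|g\|\leqslant3\|g^k\|,\qquad\|c(g)\|\leqslant k^{-1/p}\|g^k\|,\qquad k\geqslant1.
\end{equation}
The \textit{axis} of $g\neq1$ is $A(g)=\bigcup_{k\in\mathbb{Z}}[uc^k,uc^{k+1}]$. It is a convex line, along which $g$ moves every point forward. The arcs $[x,gx]$ with $x\in A(g)$ are its \textit{periods}. Each period lies in two consecutive copies of $c$, so
\[
\tau(g):=\sup_{x\in A(g)}\rho(x,gx)\leqslant2\|c(g)\|.
\]

For any $x\in\Sg$, the set $[x,u]\cap A(g)$ lies in finitely many copies of $c$ by (\ref{norm}), and so is compact. Its first point $x'$ is the \textit{foot} of $x$ on $A(g)$. By Lemma \ref{tree} (1) and (2), $x'$ lies on $[x,z]$ for every $z\in A(g)$. Likewise, if $x$ and $y$ have distinct feet, then $[x,y]$ passes through $x'$ and then $y'$. In particular $[x,gx]$ contains the period $[x',gx']$, and
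\begin{equation}\label{foot}
x\text{ is within }\rho(x,gx)\text{ of }A(g).
\end{equation}
It also follows that $x\in A(g)$ if and only if $x^{-1}gx$ is cyclically reduced. Hence $A(hgh^{-1})=hA(g)$.

\begin{lem}\label{bridge}
If $a,b\neq1$ have disjoint axes, then $ab\neq1$ and the two axes are within $\tau(ab)$ of each other.
\end{lem}
\begin{proof}
Let $x$ be the foot on $A(a)$ of a point of $A(b)$, and let $y$ be the foot of $x$ on $A(b)$. The arc $[x,y]$ meets the axes only at its ends. Put $v=x^{-1}y$. By Lemma \ref{tree},
\[
x^{-1}abx=(x^{-1}ax)*v*(y^{-1}by)*v^{-1},
\]
and this element is cyclically reduced. So $x\in A(ab)$ and $\|v\|\leqslant\tau(ab)$.
\end{proof}

\section{Main Results}

We first state a general continuity theorem, and then its consequences for the isomorphism problem.

Let $\Gamma$ be a group, and let $\U$ be a nonempty family of symmetric subsets of $\Gamma$ containing the identity. Let $\varphi:\Gamma\rightarrow\Sg_p(\R^d)$ be a homomorphism, with no continuity or measurability required. We impose three conditions.

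\textbf{Assumption (A)}: For all $U,U'\in\U$ there is $V\in\U$ with $V^2\subset U\cap U'$.

\textbf{Assumption (B)}: There is a Hausdorff group topology on $\Gamma$ such that either every member of $\U$ is compact, or the topology is completely metrizable and $\U$ is a base of neighborhoods of the identity.

\textbf{Assumption (C)}: For every $U\in\U$, the set $\varphi(U)$ contains a loop other than $1$.

\begin{rem}
In the first alternative of Assumption (B), the members of $\U$ need not be neighborhoods. This allows us to take $\Gamma=\Sg$ with the balls $K_\delta$. Assumption (C) cannot be dropped, as one sees from $t\mapsto\exp(\alpha(t)v)$, where $v\neq0$ and $\alpha:\R\rightarrow\R$ is additive and discontinuous.
\end{rem}

\begin{thm}\label{general}
Under Assumptions (A), (B) and (C), there is a unique $h\in\Sg_p(\R^d)$ such that
\[
\inf_{U\in\U}\ \sup_{g\in U}\rho(\varphi(g)h,h)=0.
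\]
Moreover, for every $y\in\Sg_p(\R^d)$ and every $U\in\U$,
\begin{equation}\label{stable}
\rho(y,h)\leqslant\sup_{g\in U}\rho(\varphi(g)y,y).
\end{equation}
\end{thm}

We call $h$ the \textit{center} of $\varphi$ with respect to $\U$. The theorem says that $h^{-1}\varphi(\cdot)h$ is continuous at the identity. Our principal application is the classification.

\begin{thm}\label{classification}
Let $p,p'\geqslant1$ and $d,d'\geqslant2$. The abstract groups $\Sg_p(\R^d)$ and $\Sg_{p'}(\R^{d'})$ are isomorphic if and only if $p=p'=1$ or $(p,d)=(p',d')$. When $p=p'=1$, the isomorphism can be chosen to preserve the length of reduced paths.
\end{thm}

By a \textit{manifold} we mean a connected smooth submanifold $M$ of a Euclidean space, without boundary and of dimension at least two, which is a closed subset and contains $0$. Every connected smooth manifold without boundary of such dimension has an embedding of this kind. Let $\Lambda(M)$ be the group of signatures of bounded variation paths in $M$ from $0$ to $0$.

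\begin{thm}\label{loops}
Let $M$ and $M'$ be manifolds. The isomorphisms $\Lambda(M)\rightarrow\Lambda(M')$ are exactly the maps
\[
S(\gamma)\mapsto h\,S(f\circ\gamma)\,h^{-1},
\]
where $f:M\rightarrow M'$ is a locally bi-Lipschitz homeomorphism and $h$ is the signature of a bounded variation path in $M'$ from $0$ to $f(0)$. In particular, $\Lambda(\R^d)\cong\Lambda(\R^{d'})$ only if $d=d'$.
\end{thm}

\begin{rem}
S. Donaldson and D. Sullivan \cite{DS} found compact smooth $4$-manifolds which are homeomorphic but not quasiconformally equivalent. By Theorem \ref{loops}, their groups of loops are not isomorphic.
\end{rem}

\begin{thm}\label{topology}
Let $p\geqslant1$ and $d\geqslant2$. Every completely metrizable or locally compact Hausdorff group topology on $\Sg_p(\R^d)$ is discrete. In particular, no topology makes $\Sg_p(\R^d)$ a Polish group.
\end{thm}

The argument runs as follows.

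\textit{Step One.} For a fixed loop $w$, count the passages of a reduced path through copies of $w$, with signs. This integer is additive up to a bounded error, and it does not see powers of very small elements.

\textit{Step Two.} Solve an infinite system $y_n=g_n^{10}y_{n+1}^{k_n}$ in $\Gamma$, with rapidly growing exponents. Counting passages in its image shows that loops coming from small elements of $\Gamma$ have small cores.

\textit{Step Three.} Show that the axes of these loops gather at one point, which is the center.

\textit{Step Four.} Deduce that an isomorphism preserves arcs, after a conjugation. Then recover $p$ and $d$ from the variation of real homomorphisms along arcs, by comparing paths with polygons.

\textit{Step Five.} For $p=1$, construct isomorphisms by relabeling the directions of a path.

\section{Signature Determines Passage Numbers}

In \cite{BG} a path is tested against a grid of cubes. Our test has to be invariant under left multiplication, so we test against a fixed arc, wherever it occurs.

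\begin{defn}
For $w\neq1$, let $N_w(g)$ be the largest $n\geqslant0$ for which one can write $g=x_0*w*x_1*\cdots*w*x_n$. The \textit{passage number} of $g$ through $w$ is
\[
f_w(g)=N_w(g)-N_{w^{-1}}(g).
\]
\end{defn}

These numbers depend only on the signature by Theorem \ref{unique}, and $N_w(g)\leqslant\|g\|^p/\|w\|^p$ by (\ref{norm}).

\begin{prop}\label{passage}
(1) For all $g,h$ we have $|f_w(gh)-f_w(g)-f_w(h)|\leqslant3$. If $g=u*z*u^{-1}$, then $|f_w(g)-f_w(z)|\leqslant2$.

(2) If $w$ is cyclically reduced, then $f_w(w^k)\geqslant k$ for $k\geqslant1$.

(3) If $w\neq1$ is a loop, there is $\eta(w)>0$ such that $f_w(c^k)=0$ for all $k\in\mathbb{Z}$ and all cyclically reduced $c$ with $\|c\|<\eta(w)$.
\end{prop}
\begin{proof}
(1) Among non-overlapping copies of $w$ in $a*b$, at most one crosses the junction. So $N_w(a*b)-N_w(a)-N_w(b)\in\{0,1\}$, and $f_w$ is additive on $a*b$ up to an error of at most $1$. Also $f_w(g^{-1})=-f_w(g)$. Both claims follow, the first by Lemma \ref{tree} (3).

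(2) It suffices to show that $w^{-1}$ is not a factor of $w^k$. Suppose that it is. Its occurrence begins in some copy of $w$; let $s\neq1$ be the remaining suffix of that copy. One of $s$ and $w^{-1}$ is a prefix of the other. As $\|s\|\leqslant\|w\|$, it follows that $s$ is a prefix of $w^{-1}$. But $s^{-1}$ is also a prefix of $w^{-1}$, of the same norm. Hence $s^2=1$, which contradicts Lemma \ref{core}.

(3) If the claim fails, then after inverting $c$ where necessary, $w$ is a factor of a positive power of $c$ for a sequence of cyclically reduced $c$ with $\|c\|\rightarrow0$. Once $\|c\|<\|w\|$, we have $w=s*c^m*r$, where $m\geqslant0$, $s$ is a suffix of $c$ and $r$ is a prefix of $c$. Eventually $m\geqslant1$, since $\|s\|,\|r\|\rightarrow0$. As $w$ is a loop, $\pi(c^m)=\pi(s^{-1}r^{-1})\rightarrow1$. Therefore
\[
\pi(c^i)=\exp\Big(\frac im\log\pi(c^m)\Big)\rightarrow1
\]
uniformly in $0\leqslant i\leqslant m$. Every point of $[1,w]$ is within $\|c\|$ of some $sc^i$. In the limit we find that $\pi$ is constant on $[1,w]$. So the reduced path of $w$ is constant, contradicting $w\neq1$.
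\end{proof}

\section{The Counting Scheme and the Continuity of Homomorphisms}

This section proves Theorem \ref{general}. For $U\subset\Gamma$ we write
\[
L(U)=(\varphi(U)\cap\Lambda)\setminus\{1\}.
\]
By Assumption (A), for every $U\in\U$ and $k\geqslant1$ there is $V\in\U$ with $V^k\subset U$.

\subsection{Solving Nested Equations}

The next lemma is the device of Higman and Dudley. It is the only place where Assumption (B) is used.

\begin{lem}\label{nested}
Let $E\subset\Gamma$ meet every member of $\U$. Suppose that a positive integer $k_n$ is prescribed for every finite sequence $g_1,\ldots,g_n$ in $E$. Then there are $g_n\in E$ and $y_n\in\Gamma$ such that
\[
y_n=g_n^{10}\,y_{n+1}^{k_n},\qquad n\geqslant1.
\]
\end{lem}
\begin{proof}
Once $g_1,\ldots,g_n$ are chosen, let $F_n$ be the continuous map $y\mapsto g_n^{10}y^{k_n}$.

In the compact case, start from any $U_1\in\U$. Given $U_n$, choose $V_n\in\U$ with $V_n^{11}\subset U_n$, then $g_n\in E\cap V_n$, and then $U_{n+1}\in\U$ with $U_{n+1}^{k_n}\subset V_n$. Thus $F_n$ maps $U_{n+1}$ into $U_n$. An inverse limit of nonempty compact Hausdorff spaces is nonempty, and any of its points is a solution.

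In the complete case, put $y_{n,N}=F_n\circ\cdots\circ F_N(1)$. Since $F_N(1)=g_N^{10}$, we can choose $g_N\in E$ so close to the identity that $y_{n,N}$ and $y_{n,N-1}$ are at distance less than $2^{-N}$, in a fixed complete metric, for all $n<N$. The limits $y_n=\lim_Ny_{n,N}$ solve the system.
\end{proof}

\subsection{Control of Cores by Passage Numbers}

\begin{prop}\label{small}
For every $\varepsilon>0$ there is $U\in\U$ such that $\|c(a)\|\leqslant\varepsilon$ for all $a\in L(U)$.
\end{prop}
\begin{proof}
Otherwise the set
\[
E=\{g\in\Gamma:\ \varphi(g)\in\Lambda,\ \|c(\varphi(g))\|>\varepsilon\}
\]
meets every member of $\U$. Given $g_1,\ldots,g_n\in E$, write $a_i=\varphi(g_i)$ and $w_i=c(a_i)$. Each $w_i$ is a cyclically reduced loop. Put
\[
R_n=3^n\Big(n+10\sum_{i\leqslant n}\|a_i\|\Big),
\]
and prescribe $k_n$ so large that $k_n^{-1/p}R_n<\min\{\varepsilon,\eta(w_n)\}$. Take $g_n$ and $y_n$ from Lemma \ref{nested}, and let $b_n=\varphi(y_n)$. Then
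\begin{equation}\label{image}
a_n^{10}=b_n\,b_{n+1}^{-k_n}.
\end{equation}

Set $B_n=\|b_{n+1}^{k_n}\|$. We have $B_1\leqslant10\|a_1\|+\|b_1\|$, and (\ref{powers}) gives $B_n\leqslant10\|a_n\|+3B_{n-1}$ for $n\geqslant2$. Hence $B_n\leqslant R_n$ whenever $n\geqslant\|b_1\|$. For these $n$, (\ref{powers}) also gives
\[
\|c(b_{n+1})\|<\min\{\varepsilon,\eta(w_n)\}.
\]

Fix $n\geqslant\|b_1\|+2$, and apply Proposition \ref{passage} with $w=w_n$. The core of $b_n$ has smaller norm than $w$, so it contains neither $w$ nor $w^{-1}$, and $|f_w(b_n)|\leqslant2$. By parts (1) and (3), $|f_w(b_{n+1}^{-k_n})|\leqslant2$. So (\ref{image}) gives $f_w(a_n^{10})\leqslant2+2+3=7$. But parts (1) and (2) give $f_w(a_n^{10})\geqslant10-2=8$, a contradiction.
\end{proof}

\subsection{Locating the Center}

An axis is unbounded, so a single small core does not single out a point. Two loops of very different sizes do.

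If $a\neq1$ is a loop, then $\pi(ax)=\pi(x)$, so every period of $a$ has the same image in $G$ as the whole axis. Let $\omega(a)$ be the diameter of this image. Then $0<\omega(a)\leqslant\tau(a)$. We call two nontrivial loops $a,a'$ an \textit{anchor} if $\tau(a')<\omega(a)$. By Assumption (C) and Proposition \ref{small}, the set $L(U)$ contains an anchor for every $U\in\U$.

\begin{lem}\label{anchor}
For every anchor $a,a'$ there is a point $o$ with the following property. Any convex set which is within $r$ of both $A(a)$ and $A(a')$ is within $r+\tau(a)$ of $o$.
\end{lem}
\begin{proof}
Let $P$ be the set of feet on $A(a)$ of points of $A(a')$. If $x_1,x_2\in P$ are distinct, then $[x_1,x_2]$ lies in both axes. Its image in $G$ has diameter at most $\tau(a')<\omega(a)$. Hence it contains no period of $a$, and so it is contained in one. Thus $P$ has diameter at most $\tau(a)$. Choose any $o\in P$.

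Let $C$ be convex, and let $y,y'\in C$ be within $r$ of $z\in A(a)$ and $z'\in A(a')$ respectively. The foot of $z'$ on $A(a)$ belongs to $P$ and lies on
\[
[z,z']\subset[z,y]\cup[y,y']\cup[y',z'].
\]
It is therefore within $r$ of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $\varepsilon>0$, use Proposition \ref{small} to choose $U_\varepsilon\in\U$ with $\tau\leqslant\varepsilon$ on $L(U_\varepsilon^2)$. Choose an anchor in $L(U_\varepsilon)$, and let $o_\varepsilon$ be its point from Lemma \ref{anchor}. By Lemma \ref{bridge}, the axes of any two elements of $L(U_\varepsilon)$ are within $\varepsilon$ of each other. Hence
\begin{equation}\label{gather}
o_\varepsilon\text{ is within }2\varepsilon\text{ of }A(b)\text{ for every }b\in L(U_\varepsilon).
\end{equation}

Let $\varepsilon'\leqslant\varepsilon$, and take an anchor in $L(U_\varepsilon\cap U_{\varepsilon'})$. By (\ref{gather}) and Lemma \ref{anchor}, both $o_\varepsilon$ and $o_{\varepsilon'}$ are within $3\varepsilon$ of its point. Since $\rho$ is complete, $o_\varepsilon$ has a limit $h$ as $\varepsilon\rightarrow0$, and $\rho(o_\varepsilon,h)\leqslant6\varepsilon$.

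Now choose $V\in\U$ with $V^3\subset U_\varepsilon$, and an anchor $a,a'$ in $L(V)$. For $g\in V$, the loop $\varphi(g)^{-1}a\varphi(g)$ belongs to $L(U_\varepsilon)$ and has axis $\varphi(g)^{-1}A(a)$. By (\ref{gather}), $\varphi(g)o_\varepsilon$ is within $2\varepsilon$ of $A(a)$, and likewise of $A(a')$. This holds for $g=1$ too. Lemma \ref{anchor} gives $\rho(\varphi(g)o_\varepsilon,o_\varepsilon)\leqslant6\varepsilon$, and so
\[
\rho(\varphi(g)h,h)\leqslant18\varepsilon,\qquad g\in V.
\]
Thus $h$ has the required property.

Finally, let $r$ be the right hand side of (\ref{stable}). Choose $V\in\U$ inside $U\cap U_\varepsilon$ such that $\varphi(V)$ moves $h$ by at most $\varepsilon$, and take an anchor in $L(V)$. By (\ref{foot}) and Lemma \ref{anchor}, its point is within $r+\varepsilon$ of $y$ and within $2\varepsilon$ of $h$. Letting $\varepsilon\rightarrow0$ proves (\ref{stable}), which also implies uniqueness.
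\end{proof}

\section{The Fundamental Examples: Groups of Paths and Loops}

Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$. We need a supply of small loops. Starting from $\exp(te_2)$, take the group commutator with $\exp(te_1)$ a total of $n$ times. The result is
\begin{equation}\label{commutator}
1+t^{n+1}(\mathrm{ad}\,e_1)^ne_2+\text{higher levels}.
\end{equation}
For $t\neq0$ this element is nontrivial, and its norm is $O(|t|)$. Every homomorphism to a nilpotent group of step at most $n$ sends it to the identity.

\subsection{Rough Paths}

Here we prove the ``only if'' part of Theorem \ref{classification}.

\begin{prop}\label{homeo}
After composition with an inner automorphism, every isomorphism $\varphi:\Sg_p(\R^d)\rightarrow\Sg_{p'}(\R^{d'})$ is a $\rho$-homeomorphism and maps arcs onto arcs.
\end{prop}
\begin{proof}
Take $\U=\{K_\delta:\delta>0\}$. Assumptions (A) and (B) hold by (\ref{norm}) and Lemma \ref{balls}. By (\ref{commutator}), Assumption (C) holds for every injective homomorphism between signature groups.

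After a conjugation, the center of $\varphi$ is $1$. Then $\varphi$ is continuous at the identity, and hence everywhere by left invariance. Let $h'$ be the center of $\varphi^{-1}$. It is also a center of the identity map $\varphi^{-1}\circ\varphi$, so $h'=1$ by uniqueness. Thus $\varphi^{-1}$ is continuous too, and Lemma \ref{tree} (4) applies.
\end{proof}

Let $H$ be the vector space of $\rho$-continuous homomorphisms $\Sg_p(\R^d)\rightarrow\R$. For $r\geqslant1$, let $H^r$ consist of those which have finite $r$-variation along every arc. By Proposition \ref{homeo}, the space $H$ and its subspaces $H^r$ are invariants of the abstract group.

\begin{lem}\label{linear}
For every $\psi\in H$ there is a linear form $\ell$ on $\R^d$ such that $\psi-\ell\circ\pi_1\in H^1$.
\end{lem}
\begin{proof}
Choose $\delta>0$ with $|\psi|\leqslant1$ on $K_\delta$. We first estimate $\psi$ on a loop $\lambda$. Run through the reduced path of $\lambda$ a total of $n$ times. The path returns to its starting point in $G$ after each turn. So an increment between different turns is bounded by the sum of two increments, one within its first turn and one within its last. This gives
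\[
\|\lambda^n\|^p\leqslant2^{p-1}n\|\lambda\|^p.
\]
If $0<\|\lambda\|\leqslant\delta/2$, take $n=\lfloor(\delta/(2\|\lambda\|))^p\rfloor$. Then $\lambda^n\in K_\delta$, and
\begin{equation}\label{loopbound}
|\psi(\lambda)|\leqslant1/n\leqslant2(2/\delta)^p\|\lambda\|^p.
\end{equation}

Define $\ell$ by $\ell(e_i)=\psi(\exp e_i)$. The map $t\mapsto\psi(\exp(te_i))$ is additive and continuous, hence linear. So $\psi=\ell\circ\pi_1$ on the signatures of polygons with sides parallel to the coordinate axes.

By the ball-box theorem (\cite{Mont}, Chapter 2) and dilation, each element of $G$ is the truncated signature of such a polygon, of length at most a constant times its distance from the identity. For $g\in\Sg$ we thus obtain a polygonal signature $z$ with $\pi(z)=\pi(g)$ and $\|z\|\leqslant C\|g\|$. Applying (\ref{loopbound}) to $gz^{-1}$, we find
\[
|\psi(g)-\ell(\pi_1g)|=|\psi(gz^{-1})|\leqslant C'\|g\|^p
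\]
for all sufficiently small $g$. Sum this over a fine partition of an arc and use (\ref{norm}).
\end{proof}

Since $\ell\circ\pi_1\in H^p$, the lemma shows that $H=H^p$.

Suppose that $p>1$ and $\ell\neq0$. Choose $v$ and $v'\neq0$ with $\ell(v)=1$ and $\ell(v')=0$. Let $x$ be a continuous real path on $[0,1]$ made of successive tent-shaped excursions from $0$, the $n$-th having height $(n\log^2(n+1))^{-1/p}$. It has finite $p$-variation, and infinite $r$-variation for every $r<p$. The path $t\mapsto x_tv+tv'$ lifts to a weakly geometric $p$-rough path, by the Young pairing of a one-dimensional rough path with a path of bounded variation (\cite{FV}, Section 9.4). This lift is reduced, because its first level is injective. Hence $\ell\circ\pi_1\notin H^r$ for $1\leqslant r<p$.

We conclude that
\[
p=\min\{r\geqslant1:\ H^r=H\},\qquad\dim(H/H^1)=\begin{cases}d,&p>1;\\0,&p=1.\end{cases}
\]
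So the abstract group determines $p$, and it determines $d$ when $p>1$.

\subsection{Paths of Bounded Variation}

We now construct the isomorphisms for $p=1$. All paths in this subsection have unit speed, and $\gamma^g$ denotes the reduced path of $g$.

For a bounded odd Borel function $f$ on the unit sphere of $\R^d$, put
\[
\psi_f(g)=\int f(\dot\gamma^g_t)\,dt.
\]
This function is additive on reduced products and changes sign under inversion. By Lemma \ref{tree} (3), it is a homomorphism.

\begin{lem}\label{directions}
For every unit speed path $\gamma$, reduced or not, $\psi_f(S(\gamma))=\int f(\dot\gamma_t)\,dt$.
\end{lem}
\begin{proof}
Suppose first that $f$ is continuous. The function $t\mapsto\psi_f(S(\gamma)_{0,t})$ is Lipschitz. Let $t$ be a time at which $\dot\gamma_t=v$ exists and $|v|=1$. The reduced path $\beta$ of $S(\gamma)_{t,t+s}$ has length $l\leqslant s$ and increment $sv+o(s)$. Hence $l=s+o(s)$, and
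\[
\int_0^l|\dot\beta_r-v|^2dr=2l-2\langle v,\beta_l-\beta_0\rangle=o(s).
\]
It follows that $\psi_f(S(\gamma)_{t,t+s})=sf(v)+o(s)$. Integrating in $t$ proves the claim for continuous $f$.

For fixed $\gamma$, each side of the identity is the integral of $f$ against a finite measure on the sphere. We have shown that these two measures have the same odd part, so the identity holds for Borel $f$ as well.
\end{proof}

Let $d,d'\geqslant2$. In each of the two unit spheres choose a Borel set containing exactly one point of every antipodal pair. These sets are uncountable, so by Kuratowski's theorem they are Borel isomorphic. We obtain an odd bijection $F$ between the spheres such that $F$ and $F^{-1}$ are Borel. Define
\[
(F\gamma)_t=\int_0^tF(\dot\gamma_s)\,ds,\qquad\varphi_F(g)=S(F\gamma^g).
\]
The map $\varphi_F:\Sg_1(\R^d)\rightarrow\Sg_1(\R^{d'})$ respects reduced products and inverses. So it is a homomorphism, again by Lemma \ref{tree} (3). Clearly $\|\varphi_F(g)\|\leqslant\|g\|$.

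Let $\gamma$ be any unit speed path. The series $\varphi_F(S(\gamma)_{s,t})$ form a multiplicative functional, and each is the signature of a path of length at most $t-s$. By Lemma \ref{directions}, their first level is the increment of $F\gamma$. Uniqueness in the extension theorem gives
\[
\varphi_F(S(\gamma))=S(F\gamma).
\]
The same holds for $F^{-1}$, and $F^{-1}(F\gamma)=\gamma$ for paths starting at $0$. Thus $\varphi_F$ and $\varphi_{F^{-1}}$ are mutually inverse. Neither increases the norm, so both preserve it. This finishes the proof of Theorem \ref{classification}.

\subsection{Loops in a Manifold}

We turn to Theorem \ref{loops}, so again $p=1$.

First let $f:M\rightarrow M'$ be locally Lipschitz, and let $\gamma,\beta$ be paths in $M$ with the same starting point and the same signature. Extend $f$ from the union of their images to a Lipschitz map on the ambient space, and mollify it to obtain maps $f_n$. The coordinates of $S(f_n\circ\gamma)$ are iterated integrals of smooth one forms along $\gamma$, and we may cut these forms off away from the paths. Such integrals are determined by the signature (\cite{BG}, Proposition 4.1). Hence $S(f_n\circ\gamma)=S(f_n\circ\beta)$. The image paths converge uniformly with bounded length, so $S(f\circ\gamma)=S(f\circ\beta)$. Applying this to $f$ and $f^{-1}$ shows that the maps in Theorem \ref{loops} are well defined isomorphisms.

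For the converse, let $T(M)$ be the set of signatures of paths in $M$ starting at $0$. By Theorem \ref{unique},
\[
T(M)=\{u:\ \pi([1,u])\subset M\}.
\]
By Lemma \ref{tree} (3), this set is convex, and it is $\rho$-closed because $M$ is closed. It contains the axes of all nontrivial elements of $\Lambda(M)$. The group $\Lambda(M)$ acts on it by left multiplication, and the orbits are the fibers of $\pi:T(M)\rightarrow M$.

A rectifiable simple closed curve, traversed any number of times, is reduced: cut it into three arcs and use Lemma \ref{tree} (2). In particular its signature is nontrivial.

Let $\varphi:\Lambda(M)\rightarrow\Lambda(M')$ be an isomorphism. For $u\in T(M)$ consider the family of sets
\[
U(u,\delta)=\{g\in\Lambda(M):\ \rho(gu,u)\leqslant\delta\},\qquad\delta>0.
\]
It satisfies Assumption (A). Its members are compact by the proof of Lemma \ref{balls}, since $M$ is closed. Assumption (C) holds because $\varphi$ is injective and $M$ contains arbitrarily short simple closed curves through $\pi(u)$. Let $\Phi(u)$ be the center of $\varphi$ for this family. By (\ref{foot}), it is a limit of points on axes of elements of $\Lambda(M')$, so $\Phi(u)\in T(M')$.

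(1) \textit{$\Phi$ is an equivariant bijection.} Since $U(gu,\delta)=gU(u,\delta)g^{-1}$, uniqueness of the center gives $\Phi(gu)=\varphi(g)\Phi(u)$. Let $\Phi'$ be constructed in the same way from $\varphi^{-1}$. Both $\Phi'(\Phi(u))$ and $u$ are centers of the inclusion of $\Lambda(M)$ for the family $U(u,\cdot)$, so they coincide. By symmetry, $\Phi'=\Phi^{-1}$.

(2) \textit{$\Phi$ is a homeomorphism.} Given $u$ and $\varepsilon$, choose $\delta$ such that $\varphi(U(u,\delta))$ moves $\Phi(u)$ by at most $\varepsilon$. If $\rho(u,v)\leqslant\delta/4$, then $U(v,\delta/2)\subset U(u,\delta)$. So (\ref{stable}) gives
\begin{equation}\label{continuous}
\rho(\Phi(u),\Phi(v))\leqslant\varepsilon.
\end{equation}
The same argument applies to $\Phi'$.

(3) \textit{$\varphi$ is induced by a map of the manifolds.} By (1), there is a bijection $f:M\rightarrow M'$ with $\pi\circ\Phi=f\circ\pi$. By (2) and Lemma \ref{tree} (4), $\Phi$ maps arcs onto arcs. Thus, if $\gamma$ is the projection of an arc $[u,v]$ in $T(M)$, then $f\circ\gamma$ is a reduced path with signature $\Phi(u)^{-1}\Phi(v)$. Take $u=1$ and $v=g\in\Lambda(M)$, and put $h=\Phi(1)$. We obtain $\varphi(g)=hS(f\circ\gamma)h^{-1}$.

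(4) \textit{$f$ is locally Lipschitz.} Fix $u\in T(M)$, and take $\delta$ as in (2) with $\varepsilon=1$. Let $y\neq z$ be points of $M$ sufficiently close to $\pi(u)$. There is $v\in T(M)$ over $y$ with $\rho(u,v)\leqslant\delta/4$. A circle in a nearly isometric chart gives a simple closed curve $\sigma$ in $M$, based at $y$ and passing through $z$, of length at most $4|y-z|$. Put
\[
k=\Big\lfloor\frac{\delta}{8|y-z|}\Big\rfloor\geqslant1,\qquad g=vS(\sigma)^kv^{-1}.
\]
Then $g\in U(u,\delta)$, and (\ref{continuous}) gives $\rho(\Phi(v),\varphi(g)\Phi(v))\leqslant3$. By (3), the left hand side is the length of $f\circ\sigma$ traversed $k$ times, which is at least $2k|f(y)-f(z)|$. Therefore
\[
|f(y)-f(z)|\leqslant\frac{24}{\delta}|y-z|.
\]

The same argument applies to $f^{-1}$. The last statement of Theorem \ref{loops} follows from the topological invariance of dimension.

\subsection{Group Topologies}

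It remains to prove Theorem \ref{topology}.

Nontrivial commuting elements $a,b$ have the same axis. Indeed, $A(b)$ is convex and invariant under $a$. So it contains a period of $a$, and hence all of $A(a)$. The reverse inclusion follows by symmetry.

Take a nontrivial loop $a_1$ from (\ref{commutator}), and let $a_2$ be its conjugate by a long line segment. Since $\pi(A(a_1))$ is bounded, the two loops have different axes. Thus no $g\neq1$ commutes with both of them.

Suppose that $\Sg$ has a non-discrete group topology which is completely metrizable, or locally compact and Hausdorff. Let $\U$ consist of the symmetric neighborhoods of $1$, taken compact in the second case, and let $\varphi$ be the identity map. Assumptions (A) and (B) hold. If $g\neq1$ is close to $1$, then both loops $ga_ig^{-1}a_i^{-1}$ are close to $1$, and at least one of them is nontrivial. So Assumption (C) holds, and there is a unique center $h$.

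For every $u\in\Sg$, conjugation by $u$ is continuous, and
\[
\rho(guh,uh)=\rho(u^{-1}guh,h).
\]
Hence $uh$ is also a center. This contradicts uniqueness for $u\neq1$, so the topology must be discrete. Since $\Sg$ is uncountable, its discrete topology is not Polish.

\end{document}
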